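\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.6em}

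\title{The Auslander--Reiten quiver of the $K(n)$-local category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At every prime $p$ and every height $n\geq1$, we compute the Auslander--Reiten quiver of the category of compact $K(n)$-local spectra, solving a problem of Barthel. Every component is a stable tube. A tube of rank $r$ exists exactly when the prime-to-$p$ part of $r$ divides an explicit divisor of $2(p^n-1)$, and there are then countably infinitely many such tubes.

The proofs use the natural action of a central element of the Morava stabilizer group. We also show that every invertible $K(n)$-local spectrum fixes infinitely many indecomposable compact objects. In particular, an indecomposable compact $K(n)$-local spectrum can be equivalent to its own suspension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

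\subsection{Auslander--Reiten triangles in chromatic homotopy theory}

Let $X$ be an indecomposable object of a Krull--Schmidt triangulated category. An \emph{Auslander--Reiten triangle} ending at $X$ is a triangle
\begin{equation}\label{eq:AR}
 \tau X\longrightarrow M(X)\longrightarrow X\xrightarrow{\ \delta\ }\Sigma\tau X
\end{equation}
in which $\tau X$ is indecomposable, $\delta\ne0$, and $\delta h=0$ for every map $h$ to $X$ that is not a split epimorphism. The \emph{Auslander--Reiten quiver} records how these triangles fit together. Its vertices are the isomorphism classes of indecomposable objects, and there is an arrow $Y\to X$ when $Y$ is a summand of $M(X)$.

The map $\delta$ is invisible to every test object that does not contain $X$ as a summand. These triangles therefore obstruct analogs of Freyd's generating hypothesis~\cite{Freyd}. Carlson, Chebolu, and Min\'a\v{c}~\cite{CCM} used them in this way for stable module categories, and Barthel~\cite{Barthel} did so for $K(n)$-local spectra.

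The shape of the quiver is known in several algebraic settings. Happel~\cite{Happel} computed it for derived categories of path algebras. Happel, Preiser, and Ringel~\cite{HPR} used subadditive functions to describe the components that contain periodic modules, and Webb~\cite{Webb} restricted the possible shapes for group algebras. J{\o}rgensen~\cite{Jorgensen} determined the components for cochains on a simply connected Poincar\'e duality space.

\medskip
\noindent\textbf{The Problem of Barthel.}
Fix a prime $p$ and a height $n\geq1$, and let $\K$ be the homotopy category of compact $K(n)$-local spectra. Barthel~\cite[Theorem~B and Section~3.2]{Barthel} proved that an Auslander--Reiten triangle ends at every indecomposable object of $\K$, with
\[
 \tau X=P\wedge X,\qquad P=\Sigma^{-1}I_n.
\]
Here $I_n$ is the Gross--Hopkins dual of the sphere. He left the following problem open \cite[Introduction]{Barthel}.

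\begin{problem}\label{prob}
Compute the Auslander--Reiten quiver of $\K$.
\end{problem}

At height one and odd primes, the objects of $\K$ have an algebraic description by Bousfield~\cite{Bousfield}. We solve Problem~\ref{prob} at all primes and heights, without using an algebraic model.

\subsection{Tubes and their ranks}

The \emph{stable tube} $\Z A_\infty/\tau^r$ of rank $r$ has vertices $\tau^iX_k$, for $i\in\Z/r$ and $k\geq1$, and arrows
\[
 \tau^iX_k\longrightarrow\tau^iX_{k+1},\qquad \tau^{i+1}X_{k+1}\longrightarrow\tau^iX_k.
\]
The vertices with $k=1$ form its \emph{mouth}. Put
\begin{equation}\label{eq:td}
 q=p^n,\qquad t=n^2-n-1+2\,\frac{q-1}{p-1},\qquad d=\frac{2(q-1)}{\gcd(t,q-1)}.
\end{equation}
Since $t$ is odd, $d$ is the order of $t$ in $\Z/2(q-1)$.

\begin{theorem}[The Auslander--Reiten quiver]\label{thm:main}
For every prime $p$ and every $n\geq1$, the following hold.
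\begin{enumerate}
\item Every component of the Auslander--Reiten quiver of $\K$ is a stable tube, and every middle term $M(X)$ is multiplicity-free.
\item There is a component of rank $r$ if and only if the prime-to-$p$ part of $r$ divides $d$.
\item For each such $r$, there are countably infinitely many components of rank $r$.
\end{enumerate}
\end{theorem}

Thus the quiver is
\[
 \coprod_{r\mid d\,p^\infty}\ \coprod_{\mathbb N}\ \Z A_\infty/\tau^r .
\]
At height one, $d=2(p-1)$. At height two, $d=2(p^2-1)/\gcd(5,p-1)$. Theorem~\ref{thm:main} determines the quiver up to isomorphism, together with its translation and multiplicities. It does not list the spectra on the mouths, but the familiar examples lie there.

\begin{corollary}\label{cor:mouth}
An indecomposable object of $\K$ whose Morava $E$-homology is concentrated in even degrees lies on the mouth of its tube. This applies to the localization of every generalized Moore spectrum of type $n$.
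\end{corollary}

The translation changes the parity of Morava $E$-homology. An object in a tube of odd rank therefore has a decomposable Morava module, although it is itself indecomposable. We construct these objects by proving the following more general result.

\begin{theorem}[Symmetric indecomposables]\label{thm:symmetric}
For every invertible $K(n)$-local spectrum $Q$, there are infinitely many pairwise inequivalent indecomposable objects $X\in\K$ with $Q\wedge X\simeq X$. In particular, there are infinitely many with $\Sigma X\simeq X$.
\end{theorem}

\noindent\textbf{The central operation.}
A central element of the Morava stabilizer group gives a natural automorphism $\psi$ of $E$-homology. On a fixed compact object, the operation $D_j=\psi^{p^j}-1$ vanishes for large $j$. Ma and Xu~\cite[Section~4]{MX} use the corresponding automorphism of comodules, given by formal multiplication, to construct algebraic ghosts. They detect its $p$-power iterates on projective spaces. We use this technique of evaluating high iterates on a large test object. Our test objects are dualizable spectra $L_j$ on which $D_j$ has rank one integrally (Proposition~\ref{prop:L}).

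\smallskip
\noindent\textbf{The shape of the components.}
The spectra $L_j$ show that every connecting map $\delta$ vanishes on $E$-homology. The length of $E_*X$ is then an additive function in the sense of~\cite{HPR}. A compactness argument shows that it is unbounded on every component, and this forces the component to be a tube.

\smallskip
\noindent\textbf{The ranks.}
Attaching $L_j$ along a map produces a spectrum on which the image of $D_j$ is the image of that map in homology (Proposition~\ref{prop:marking}). This image splits along every wedge decomposition. We arrange for it to contain a closed cycle, similar to the band modules of Gelfand--Ponomarev~\cite{GP}. The cycle singles out one indecomposable summand, which inherits the symmetry of the construction. The eigenvalues of $\psi$ then determine its exact period.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:central} constructs the operation $\psi$ and the spectra $L_j$. Section~\ref{sec:tubes} proves Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:mouth}. Section~\ref{sec:symmetric} proves Theorem~\ref{thm:symmetric}. Section~\ref{sec:ranks} proves Theorem~\ref{thm:main}(2) and~(3).

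\section{The central operation}\label{sec:central}

We first recall the results on $K(n)$-local spectra that we need. We then construct $\psi$ and $L_j$.

\subsection{Conventions}\label{subsec:conventions}

All spectra, smash products, and colimits are $K(n)$-local unless stated otherwise. We write $S$ for the local sphere, $X^\vee$ for the dual of $X$, and $Q^k$ for a smash power.

Let $E_n$ be Morava $E$-theory for the Honda formal group over $\F_q$. The extended stabilizer group $\G$ acts on it by maps of commutative ring spectra~\cite{GH}. We work with completed Johnson--Wilson theory
\[
 E=E_n^{h(\F_q^\times\rtimes\Gal)},\qquad E_*=\Z_p[v_1,\ldots,v_{n-1},v_n^{\pm1}]^\wedge_\m,\qquad \m=(p,v_1,\ldots,v_{n-1}).
\]
The $E$-module $K=E/p\wedge_E\cdots\wedge_EE/v_{n-1}$ is $K(n)$, with period $2(q-1)$. Write $\rho:E\to K$ for the reduction and $\beta:K\to\Sigma K$ for the $E$-linear Bockstein of the factor $E/p$. For an $E$-module $H$, put $H_*X=\pi_*(H\wedge X)$.

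We use the following results.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item A spectrum $X$ is compact if and only if the graded $E_*$-module $E_*X$ has finite length, and dualizable if and only if $E_*X$ is finitely generated. The category $\K$ is the thick subcategory generated by the localization of any finite type $n$ spectrum. It has finite mapping groups and is Krull--Schmidt. It is closed under duals and under smashing with dualizable spectra. See \cite[Theorems~8.5--8.6 and Proposition~12.13]{HS} and \cite[Section~3.1]{Barthel}.
\item For arbitrarily large $a$, there is a generalized Moore spectrum $F\in\K$ whose bottom cell $S\to F$ is injective on $K_*$ and identifies $E_*F$ with $E_*/(p^a,v_1^{a_1},\ldots,v_{n-1}^{a_{n-1}})$. The sphere $S$ is a sequential colimit of duals of generalized Moore spectra. See \cite{HopkinsSmith} and \cite[Section~4 and Proposition~7.10]{HS}.
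\item If $Q$ is invertible, then $E_*Q$ is free of rank one. If moreover $K_0Q\ne0$, then for each $X\in\K$ there is a $k$ with $Q^{p^k}\wedge X\simeq X$. See \cite[Propositions~14.2--14.3]{HS}.
\item The spectrum $I_n$ is invertible, with Morava module $\Sigma^{n^2-n}(E_n)_*\langle\det\rangle$. See \cite{HG,Strickland}. In our convention, $\lambda\in\F_q^\times$ and $\lambda\in\Z_p^\times$ multiply the standard generator of $\pi_{-2}E_n$ by $\lambda$.
\end{enumerate}
By (R3), every invertible spectrum acts on the isomorphism classes in $\K$ with finite orbits. By (R1), there are only countably many such classes.

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}
\item A map $\phi:K\to K$ acts on $K_*Q$, for every invertible $Q$, by the scalar $\phi(1)\in\pi_0K=\F_p$.
\item Every map $\phi:K\to\Sigma^mE$ satisfies $\phi\rho=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v_n$ is invariant modulo $\m$, its Hurewicz image in $K_*K$ is $v_n\cdot1$. Every self-map of $K$ is therefore $K_*$-linear on $\pi_*K$, and is an equivalence if it is nonzero on $\pi_0$. Thus $K^0K$ is a local ring with residue field $\F_p$, and it has only one ring homomorphism to $\F_p$. Its action on a nonzero group $K_iQ\cong\F_p$ is such a homomorphism. This proves (1).

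The group $E^*E$ is the $E_*$-linear dual of the pro-free module $E_*E$, so it is torsion-free. Since $p\rho=0$, this proves (2).
\end{proof}

\subsection{The action of the center}

Let $\zeta:\G\to\Z_p$ be the surjection obtained from the determinant by dividing $\Z_p^\times$ by its torsion subgroup. The determinant of a central element $u\in\Z_p^\times$ is $u^n$. Hence $\zeta(1+2p\Z_p)$ is open, and we fix
\[
 u\in1+2p\Z_p\quad\text{with}\quad\zeta(u)=-p^e\ \text{ for some }e\geq0.
\]

Being central, $u$ induces an automorphism $\psi$ of the commutative ring spectrum $E$. It acts on $E_{2i}$ by $u^{-i}$, so it multiplies each generator of $\m$ by a unit. The base change of $K$ along $\psi$ is therefore equivalent to $K$ as a module under $E$. This gives a $\psi$-semilinear equivalence $K\to K$, also denoted $\psi$, with $\psi\rho=\rho\psi$.

\begin{definition}
For $H\in\{E,K\}$ and $j\geq0$, let $D_j$ be the natural operation
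\[
 D_j=\psi^{p^j}-1:H_*X\longrightarrow H_*X.
\]
\end{definition}

If $E_*V$ is finitely generated and free, semilinearity shows that $\psi$ acts diagonally on
\[
 H_*(X\wedge V)\cong H_*X\otimes_{E_*}E_*V.
\]
For invertible $Q$, Lemma~\ref{lem:operations}(1) shows that $\psi$ is the identity on $E_*Q/\m=K_*Q$. Consequently,
\begin{equation}\label{eq:twist}
 D_j(\xi\otimes x)=\xi\otimes D_jx,\qquad \beta(\xi\otimes x)=(-1)^{|\xi|}\xi\otimes\beta x\qquad(\xi\in E_*Q,\ x\in K_*X).
\end{equation}

\begin{lemma}\label{lem:psi}
\leavevmode
\begin{enumerate}
\item If $X\in\K$, then $D_j=0$ on $E_*X$ and on $K_*X$ for all large $j$.
\item The module $E_*P$ has a generator of degree $t$. With $c=n^2+n-1$, the operation $\psi$ acts on each nonzero group $E_i(P^k)$ by $u^{(ck-i)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The spectra $X$ for which $\psi-1$ is nilpotent on $H_*X$ form a thick subcategory. It contains $S$ when $H=K$, and it contains the generalized Moore spectra when $H=E$. In both cases it contains $\K$. Since a power of $p$ annihilates $H_*X$, the binomial theorem gives (1).

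By (R4), the Morava module of $P$ has a generator of degree $n^2-n-1$ on which the stabilizer group acts through the determinant. On $\F_q^\times$, the determinant is the power $(q-1)/(p-1)$, so the invariants are generated in degree $t$. The element $u$ acts in degree $i$ by $u^{n+(n^2-n-1-i)/2}=u^{(c-i)/2}$. Taking tensor powers gives (2).
\end{proof}

\subsection{Spectra on which \texorpdfstring{$D_j$}{Dj} has rank one}

The spectra below are fibers of polynomials in an operation. At height one, compare the example of Hopkins in \cite[Section~15.1]{HS}.

\begin{proposition}\label{prop:L}
For each $j\geq0$, there are a dualizable spectrum $L_j$ and maps
\[
 S\xrightarrow{\ \iota\ }L_j\xrightarrow{\ \kappa\ }S,\qquad\kappa\iota=0,
\]
with the following properties.
\begin{enumerate}
\item The module $E_*L_j$ is free on finitely many classes of degree zero. The map $E_*\iota$ is split injective, and $E_*\kappa$ is surjective.
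\item If $H\in\{E,K\}$ and $D_j=0$ on $H_*X$, then $D_j=(1\wedge\iota\kappa)_*$ on $H_*(X\wedge L_j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T=E_n^{h\ker\zeta}$. By Devinatz--Hopkins \cite[Theorem~2 and Proposition~8.1]{DH}, there is a fiber sequence $S\to T\xrightarrow{\gamma-1}T$, and $E_*T$ is the module of continuous functions $\Z_p\to E_*$. On $E_0T$, for a suitable choice of the generator $\gamma$, we have
\[
 (\gamma f)(x)=f(x+1),\qquad(\psi f)(x)=f(x-\zeta(u))=f(x+p^e).
\]
Put $\Delta=\gamma^{p^{e+j}}-1$, so that $D_j=\Delta$ on $E_0T$, and define
\[
 L_j=\fib\bigl((\gamma-1)\Delta:T\to T\bigr).
\]
The octahedral axiom gives a fiber sequence $\fib\Delta\to L_j\xrightarrow{\kappa}S$ in which $\kappa$ covers $\Delta$. The unit $S\to T$ lifts to $\fib\Delta$, and we let $\iota$ be the resulting map to $L_j$. Then $\kappa\iota=0$.

Mahler expansion on each coset of $p^k\Z_p$ shows that $\gamma^{p^k}-1$ is surjective on $E_*T$. Its kernel consists of the functions on $\Z/p^k$. Hence $E_*L_j$ is the module of functions $f$ for which $\Delta f$ is constant. The map $\kappa_*$ sends $f$ to this constant. It is surjective, and its kernel is free of rank $p^{e+j}$. The map $\iota_*$ includes the constants and is split by evaluation at $0$. This proves (1), and $L_j$ is dualizable by (R1).

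We also obtain $D_j=\iota_*\kappa_*$ on $E_0L_j$. Since $\psi^{p^j}$ acts diagonally on $H_*(X\wedge L_j)$, this proves (2).
\end{proof}

Let $\alpha_j:U_j\to S$ be the fiber of $\iota:S\to L_j$.

\begin{proposition}[Prescribed images]\label{prop:marking}
Let $f:A\to C$ be a map in $\K$, and let $H\in\{E,K\}$. Suppose that $D_j=0$ on $H_*A$ and $H_*C$, and put
\[
 X=\cofib(f\wedge\alpha_j:A\wedge U_j\to C)\in\K.
\]
Then $H_*C\to H_*X$ is injective and identifies $\im H_*f$ with $D_jH_*X$. Any integer that annihilates $H_*A$ and $H_*C$ also annihilates $H_*X$.
\end{proposition}
\begin{proof}
There is a map of cofiber sequences
\[
\begin{tikzcd}
 A\wedge U_j\arrow[r]\arrow[d,equal]&A\arrow[r,"1\wedge\iota"]\arrow[d,"f"]&A\wedge L_j\arrow[d,"f'"]\\
 A\wedge U_j\arrow[r]&C\arrow[r]&X.
\end{tikzcd}
\]
By Proposition~\ref{prop:L}(1), the first map in each row is zero on $H_*$. Thus $H_*C$ injects into $H_*X$, and $H_*X=H_*C+\im f'_*$. This proves the last assertion. By Proposition~\ref{prop:L}(2) and the surjectivity of $\kappa_*$,
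\[
 D_jH_*X=f'_*\bigl(D_jH_*(A\wedge L_j)\bigr)=f'_*(1\wedge\iota)_*H_*A=\im H_*f.\qedhere
\]
\end{proof}

\section{The components are tubes}\label{sec:tubes}

We prove Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:mouth}. For $X\in\K$, let $\ell(X)$ be the length of the graded $E_*$-module $E_*X$. It is positive when $X\ne0$, and it is unchanged by $\Sigma$ and $\tau$.

We use two standard properties of Auslander--Reiten triangles \cite[Section~I.4]{Happel}. An indecomposable $Y$ is a summand of $M(X)$ if and only if $\tau X$ is a summand of $M(Y)$. Every map out of $\tau X$ that is not a split monomorphism factors through $\tau X\to M(X)$.

\begin{proposition}\label{prop:additive}
The map $\delta$ in \eqref{eq:AR} is zero on $H_*$ for every $E$-module $H$. Consequently,
\[
 \ell(M(X))=2\ell(X),
\]
and the exponent of the abelian group $E_*X$ is constant on each component of the quiver.
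\end{proposition}
\begin{proof}
Choose $j$ with $D_j=0$ on $K_*X$, and consider $h=1\wedge\kappa:X\wedge L_j\to X$. If $h$ had a section $s$, then Proposition~\ref{prop:L}(2) would give
\[
 (1\wedge\iota)_*=(1\wedge\iota\kappa)_*s_*=D_js_*=s_*D_j=0
\]
on $K_*X$. This is impossible, since $(1\wedge\iota)_*$ is injective and $K_*X\ne0$. Hence $\delta h=0$. The map $h$ is surjective on $H_*$ by Proposition~\ref{prop:L}(1), so $H_*\delta=0$.

Taking $H=E$ gives a short exact sequence
\begin{equation}\label{eq:ses}
 0\longrightarrow E_*\tau X\longrightarrow E_*M(X)\longrightarrow E_*X\longrightarrow0,
\end{equation}
which proves the length formula. Taking $H=E/p^k$ shows that its first map remains injective modulo each $p^k$. In every degree, it is therefore a pure exact sequence of finite abelian groups, and so it splits. Thus the exponent for a summand $Y$ of $M(X)$ is at most that for $X$. Since $\tau X$ is a summand of $M(Y)$, the two exponents are equal.
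\end{proof}

The next proof follows Auslander's argument for components of bounded length~\cite{Auslander}. A compactness argument takes the place of the Harada--Sai lemma.

\begin{proposition}\label{prop:unbounded}
The function $\ell$ is unbounded on every component of the quiver.
\end{proposition}
\begin{proof}
Suppose that $\ell\leq b$ on the component of $X_0$. Choose a generalized Moore spectrum $F$ with $\ell(F)>b$. It is indecomposable because $E_*F$ is a cyclic module over a graded local ring. The K\"unneth formula gives $X_0^\vee\wedge F\ne0$, so there is a nonzero map from $X_0$ to some suspension $Y$ of $F$.

We construct a sequence
\[
 X_0\longrightarrow X_1\longrightarrow X_2\longrightarrow\cdots
\]
of nonisomorphisms between vertices of the component, together with maps $h_k:X_k\to Y$ whose restrictions to $X_0$ are nonzero. Suppose that $h_k$ is given. It is not a split monomorphism, since $Y$ is indecomposable and $\ell(Y)>\ell(X_k)$. It therefore factors through $X_k\to M(\tau^{-1}X_k)$. Some indecomposable summand of this middle term contributes a nonzero composite from $X_0$ to $Y$, and we take it as $X_{k+1}$. The map $X_k\to X_{k+1}$ is not an isomorphism because the triangle does not split.

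Let $X_\infty$ be the colimit. Since $X_0$ is compact and every map $X_0\to X_k$ is nonzero, we have $X_\infty\ne0$. The module $\varinjlim E_*X_k$ has length at most $b$. Hence the ordinary colimit of the spectra $E\wedge X_k$ is already $K(n)$-local, and $E_*X_\infty$ has finite length. By (R1), $X_\infty$ is compact.

The identity of $X_\infty$ now factors through some $X_k$. For all large $k$, the map $X_k\to X_\infty$ is thus a split epimorphism from an indecomposable object, and so it is an isomorphism. Then $X_k\to X_{k+1}$ is an isomorphism, a contradiction.
\end{proof}

The remaining step is the case of the Happel--Preiser--Ringel argument~\cite{HPR} in which the additive function is unbounded. We give a direct proof, which also excludes loops.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Since $M(X)\ne0$, every component is a union of $\tau$-orbits. These orbits are finite by (R3). For orbits $x,y$ in a fixed component, choose $X\in x$ and let $a(x,y)$ be the number of indecomposable summands of $M(X)$ that lie in $y$, counted with multiplicity. Call $y$ a neighbor of $x$ if $a(x,y)>0$. This relation is symmetric and makes the set of orbits a connected graph. Proposition~\ref{prop:additive} gives
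\begin{equation}\label{eq:additive}
 \sum_ya(x,y)\,\ell(y)=2\ell(x).
\end{equation}

We first show that every orbit has a strictly longer neighbor. Suppose that $x$ has none. We claim that every orbit $y$ at distance $k\geq1$ from $x$ has a neighbor $y'$ at distance $k-1$ with $\ell(y')\geq\ell(y)$. This holds for $k=1$ by assumption. For $k>1$, take any neighbor $y'$ at distance $k-1$. By induction, $y'$ has a neighbor $y''\ne y$ with $\ell(y'')\geq\ell(y')$. Then \eqref{eq:additive} gives $\ell(y)\leq2\ell(y')-\ell(y'')\leq\ell(y')$, proving the claim. Thus $\ell\leq\ell(x)$ on the component, contrary to Proposition~\ref{prop:unbounded}.

Let $x^+$ be a longer neighbor of $x$. By \eqref{eq:additive}, we have $a(x,x^+)=1$ and $\ell(x^+)\leq2\ell(x)$, and the other terms of the sum add up to less than $\ell(x)$. In particular, $x^+$ is unique, and every other neighbor $y$ is shorter than $x$. For such a neighbor, $y^+=x$, so $\ell(y)\geq\ell(x)/2$. There is therefore at most one such $y$, and it has $a(x,y)=1$. It follows that the orbits form a chain $x_1,x_2,\ldots$, with $\ell(x_k)=k\ell(x_1)$, and that all middle terms are multiplicity-free.

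Each vertex of $x_{k+1}$ receives exactly one arrow from $x_k$, and each vertex of $x_k$ receives exactly one arrow from $x_{k+1}$. This defines $\tau$-equivariant maps in both directions between two finite orbits, so both maps are bijections. All the orbits thus have the same size $r$, and we may choose $X_k\in x_k$ with arrows $X_k\to X_{k+1}$. The arrows of the component are then $\tau^iX_k\to\tau^iX_{k+1}$ and $\tau^{i+1}X_{k+1}\to\tau^iX_k$. This is the tube $\Z A_\infty/\tau^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mouth}]
Let $\chi(X)$ be the length of the even part of $E_*X$ minus the length of its odd part. Since $t$ is odd, $\chi(\tau X)=-\chi(X)$. Thus $|\chi|$ is constant on orbits, and \eqref{eq:ses} gives $\chi(M(X))=0$. In the notation above, $|\chi|(x_2)=0$ and $|\chi|(x_{k+1})=|\chi|(x_{k-1})$ for $k\geq2$. Hence $|\chi|\leq\ell(x_1)$ on the whole tube. If $X\in x_k$ has even $E$-homology, then $\chi(X)=k\ell(x_1)$, so $k=1$.
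\end{proof}

\section{Symmetric indecomposables}\label{sec:symmetric}

We prove Theorem~\ref{thm:symmetric}. Throughout this section, fix an invertible spectrum $Q$ and a homogeneous generator $\xi\in E_*Q$.

\subsection{Symmetric maps with given images}

Proposition~\ref{prop:marking} takes a map of compact objects as its input. The next two lemmas supply such maps.

\begin{lemma}\label{lem:realize}
Let $B\in\K$, and let $z_1,\ldots,z_k$ be homogeneous classes, each in $E_*B$ or $K_*B$. There is a map $g:A\to B$ in $\K$ such that, for both $H=E$ and $H=K$, the image of $H_*g$ is generated by the classes $\phi(z_i)$. Here $\phi$ runs through all stable operations, of any degree, with values in $H$.
\end{lemma}
\begin{proof}
By taking wedges and suspensions, we may assume that there is a single class $z\in H'_0B$, with $H'\in\{E,K\}$. The spectrum $H'$ is the localization of a countable CW spectrum. By (R2), it is therefore a sequential colimit of objects $V_i\in\K$. The map $z:B^\vee\to H'$ factors through some $V_i$. Dualizing gives compatible maps $g_i:V_i^\vee\to B$ for all large $i$.

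The images of $H_*g_i$ form a descending chain in a module of finite length, so they stabilize. Since $H_*V_i^\vee=H^{-*}V_i$, each image contains all the classes $\phi(z)$. Conversely, the preimages of a homogeneous element of the stable image form a tower of nonempty finite sets. That element thus lifts to $\varprojlim H^{-*}V_i$. By the Milnor sequence it lifts further to some $\phi\in H^{-*}H'$, and then it equals $\phi(z)$. Take $g=g_i$ for large $i$.
\end{proof}

Suppose now that $B\in\K$ is equipped with an equivalence $\sigma:Q\wedge B\to B$. A submodule of $H_*B$ is \emph{invariant} if it is preserved by $x\mapsto\sigma_*(\xi\otimes x)$. A map $g:A\to B$ is \emph{symmetric} if it is isomorphic, as an object over $B$ in $\K$, to its translate
\[
 \sigma\circ(Q\wedge g):Q\wedge A\longrightarrow B.
\]
In this case $Q\wedge\cofib(g)\simeq\cofib(g)$. A wedge of symmetric maps to $B$ is symmetric. If $g$ is symmetric, then so is $g\wedge\alpha_j:A\wedge U_j\to B$.

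\begin{lemma}\label{lem:symmetrize}
For every $g:A\to B$ in $\K$, there is a symmetric map whose image on $H_*$, for both $H=E$ and $H=K$, is the smallest invariant submodule containing $\im H_*g$.
\end{lemma}
\begin{proof}
Translation permutes the isomorphism classes of objects over $B$. The spectra $Q^i\wedge A$ fall into finitely many isomorphism classes, and the mapping groups of $\K$ are finite. The orbit of $g$ is therefore finite. Take the wedge of the maps in this orbit.
\end{proof}

\subsection{The construction}\label{subsec:construction}

Choose a generalized Moore spectrum $F$ as in (R2), so that the generator of $E_*F$ has order $p^a$. Choose $s\geq1$ and an equivalence $\epsilon:Q^s\wedge F\to F$, and put
\[
 Y=\bigvee_{l=0}^{s-1}Q^l\wedge F,\qquad b_l=\xi^l\otimes1\in E_*(Q^l\wedge F).
\]
After multiplying $\epsilon$ by an integer prime to $p$, we may assume that it sends $\xi^s\otimes1$ to a power of $v_n$ modulo $\m$. We obtain an equivalence $Q\wedge Y\to Y$ that permutes the $b_l$ cyclically, modulo $\m$ and up to powers of $v_n$.

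Choose $j_0\geq a$ such that $D_{j_0}=0$ on $E_*Y$, and put $j_1=j_0+1$. Define $Z$ by the fiber sequence
\[
 S^{-1}\xrightarrow{\ y\ }Z\longrightarrow L_{j_1}\xrightarrow{\ p\kappa\ }S.
\]
Since $\kappa\iota=0$, the map $\iota$ lifts to $Z$. We write $\iota$ and $y$ also for the homology classes of these maps. The even part of $E_*Z$ is the free module $\ker\kappa_*$, so all torsion in $E_*Z$ lies in $E_*y$. The even part of $K_*Z$ is $K_*L_{j_1}$, and its odd part is $K_*y$. For $x\in K_0Z$, we have
\begin{equation}\label{eq:Z}
 D_{j_1}x=\kappa_*(x)\,\iota,\qquad\beta x=\varepsilon\,\kappa_*(x)\,y,\qquad D_{j_1}y=\beta y=0,
\end{equation}
where $\varepsilon\in\F_p^\times$ is a constant. The first formula is Proposition~\ref{prop:L}(2). The second follows by naturality from the map $Z\to\Sigma^{-1}S/p$ induced by $\kappa$.

On $K_*L_{j_0}$, the Bockstein vanishes by parity. The operation $D_{j_1}=D_{j_0}^{\,p}$ also vanishes there, because $D_{j_0}=\iota_*\kappa_*$ has square zero.

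Now put
\[
 V=L_{j_0}\vee\bigvee_{k=0}^{2q-3}S^k\wedge Z,\qquad B=Y\wedge V\in\K.
\]
The equivalence $Q\wedge Y\to Y$ induces $\sigma:Q\wedge B\to B$. By (R2) and the K\"unneth formula, the bottom cells give a map
\begin{equation}\label{eq:bottom}
 \bigvee_{l=0}^{s-1}Q^l\wedge V\longrightarrow B
\end{equation}
that is injective on $K_*$. Its image is the invariant submodule
\[
 \Lambda_K=E_*Y\otimes_{E_*}K_*V\subset K_*B.
\]

\begin{definition}
Let $e_k$ be the standard generator of $E_*S^k$. A \emph{node} is a class $v_n^m\,b_l\otimes x\in\Lambda_K$, where $m\in\Z$ and $x$ is one of
\[
 \iota\in K_0L_{j_0},\qquad e_k\otimes\iota,\qquad e_k\otimes y\qquad(0\leq k\leq2q-3).
\]
Let $N\subset\Lambda_K$ be spanned by the differences of nodes of equal degree.
\end{definition}

The nodes are linearly independent over $\F_p$, and there are nodes in every degree. Thus the nodes of degree $i$ have a common nonzero image $\nu_i\in\Lambda_K/N$. The map $x\mapsto\sigma_*(\xi\otimes x)$ permutes the nodes and shifts all degrees equally, so $N$ is invariant.

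\begin{lemma}\label{lem:maps}
There are symmetric maps $h:W\to B$ and $g:A\to B$ in $\K$ with the following properties.
\begin{enumerate}
\item We have $\im K_*h=N$ and $E_*h=0$.
\item We have $\im K_*g=\Lambda_K$. The module $\Lambda_E=\im E_*g$ satisfies
\[
 p^a\Lambda_E=0,\qquad D_{j_0}\Lambda_E=E_*Y\otimes\iota\subset E_*(Y\wedge L_{j_0}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Each node is the image of a generator of $K_*R$ under a map from an invertible spectrum $R$ to $B$. In particular, it lifts to $E_*B$. By Lemma~\ref{lem:operations}(2), every operation with values in $E$ therefore kills the nodes. An operation with values in $K$ also kills them unless its degree is divisible by $2(q-1)$. In that case, Lemma~\ref{lem:operations}(1) shows that it multiplies all nodes by the same element of $K_*$. Hence $N$ is preserved by all such operations. Applying Lemmas~\ref{lem:realize} and~\ref{lem:symmetrize} to generators of $N$ gives $h$.

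For $g$, apply the same lemmas to generators of $\Lambda_K$ and of the summand $E_*(Y\wedge L_{j_0})$ of $E_*B$. All these classes come from the source of \eqref{eq:bottom}, so operations with values in $K$ carry them into $\Lambda_K$. Thus $\im K_*g=\Lambda_K$.

An operation with values in $E$ preserves $E_*(Y\wedge L_{j_0})$. It carries $K_*(Q^l\wedge V)$ into the torsion of $E_*(Q^l\wedge V)$. The image of this torsion in $E_*B$ lies in the invariant submodule
\[
 \Lambda'=\sum_k\im\bigl(E_*(Y\wedge S^k\wedge S^{-1})\xrightarrow{\ y_*\ }E_*B\bigr).
\]
Therefore
\[
 E_*(Y\wedge L_{j_0})\subset\Lambda_E\subset E_*(Y\wedge L_{j_0})+\Lambda'.
\]
Both terms on the right are annihilated by $p^a$. The operation $D_{j_0}$ kills $\Lambda'$, and it maps $E_*(Y\wedge L_{j_0})$ onto $E_*Y\otimes\iota$ by Proposition~\ref{prop:L}(2).
\end{proof}

Let $C=\cofib(h)$, and let $f:A\to C$ be induced by $g$. Choose $j_2$ so large that $D_{j_2}$ and $p^{j_2}$ both annihilate the $E$- and $K$-homology of $A$ and $C$. Define
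\begin{equation}\label{eq:X}
 X=\cofib(f\wedge\alpha_{j_2})\simeq\cofib\bigl((h,\,g\wedge\alpha_{j_2}):W\vee(A\wedge U_{j_2})\to B\bigr).
\end{equation}
The second description exhibits $X$ as the cofiber of a symmetric map, so $Q\wedge X\simeq X$. By Proposition~\ref{prop:marking} and Lemma~\ref{lem:maps}, the map $B\to X$ induces isomorphisms
\begin{equation}\label{eq:images}
 \Lambda_K/N\cong D_{j_2}K_*X,\qquad\Lambda_E\cong D_{j_2}E_*X.
\end{equation}
Moreover,
\begin{equation}\label{eq:exponents}
 p^{j_2}E_*X=0,\qquad p^{j_0}D_{j_2}E_*X=0,
\end{equation}
and the composite $Y\xrightarrow{1\wedge\iota}Y\wedge L_{j_0}\to X$ induces an isomorphism
\begin{equation}\label{eq:Y}
 E_*Y\cong D_{j_0}D_{j_2}E_*X.
\end{equation}
Since these identifications come from maps of spectra, they commute with $\psi$, $\rho$, and $\beta$.

\subsection{The distinguished summand}

Write $X$ as a finite wedge of indecomposable objects $X_\lambda$.

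\begin{proposition}\label{prop:summand}
Exactly one of these summands, say $X'$, has $D_{j_1}D_{j_2}K_*X'\ne0$. It has the following properties.
\begin{enumerate}
\item We have $Q\wedge X'\simeq X'$.
\item There is a class $z\in D_{j_0}D_{j_2}E_0X'$ with $\psi z=z$ and $\rho z\ne0$.
\item The exponent of $E_*X'$ is at least $p^a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Lambda=\Lambda_K/N$. By \eqref{eq:images}, we have
\[
 \Lambda=\bigoplus_\lambda\Lambda^\lambda,\qquad\Lambda^\lambda=D_{j_2}K_*X_\lambda=\Lambda\cap K_*X_\lambda.
\]
Both $\Lambda$ and $K_*X_\lambda$ are preserved by $D_{j_1}$ and $\beta$, so the same holds for $\Lambda^\lambda$.

We compute these two operations on the source of \eqref{eq:bottom}. They vanish on the summands $Q^l\wedge L_{j_0}$ and on the multiples of $y$. The remaining classes of degree $i$ are sums of classes $v_n^m\xi^l\otimes e_k\otimes x$, with $x\in K_0Z$. By \eqref{eq:twist} and \eqref{eq:Z}, the operations $D_{j_1}$ and $\beta$ send such a class to $\kappa_*(x)\nu_i$ and $(-1)^i\varepsilon\kappa_*(x)\nu_{i-1}$ in $\Lambda$. Hence there is a nonzero linear form $\mu_i:\Lambda_i\to\F_p$ with
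\begin{equation}\label{eq:band}
 D_{j_1}w=\mu_i(w)\,\nu_i,\qquad\beta w=(-1)^i\varepsilon\,\mu_i(w)\,\nu_{i-1}\qquad(w\in\Lambda_i).
\end{equation}

In particular, $D_{j_1}\Lambda_i=\bigoplus_\lambda D_{j_1}\Lambda_i^\lambda$ is the line spanned by $\nu_i$. There is thus a unique index $\lambda(i)$ such that $\nu_i=D_{j_1}w$ for some $w\in\Lambda_i^{\lambda(i)}$. By \eqref{eq:band}, the class $\beta w\in\Lambda^{\lambda(i)}$ is a nonzero multiple of $\nu_{i-1}$. Therefore $\lambda(i-1)=\lambda(i)$ for all $i$, which proves the first assertion.

By \eqref{eq:twist}, the operation $D_{j_1}D_{j_2}$ is also nonzero on $K_*(Q\wedge X')$. This spectrum is an indecomposable summand of $Q\wedge X\simeq X$. The Krull--Schmidt theorem now gives (1).

Regard $b_0\in E_0Y$ as a class in $E_0X$ by \eqref{eq:Y}, and let $z$ be its component in $E_0X'$. We have $\psi b_0=b_0$ and $\rho b_0=\nu_0\in K_0X'$. Hence $\psi z=z$ and $\rho z=\nu_0$, proving (2).

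Under \eqref{eq:Y}, the class $z$ lies outside $\m E_*Y$, since $\rho z\ne0$. One of its components therefore generates $E_*(Q^l\wedge F)$. That component has order $p^a$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Apply Proposition~\ref{prop:summand} for an unbounded sequence of values of $a$. By part (3), the resulting objects represent infinitely many equivalence classes. For the last assertion, take $Q=S^1$.
\end{proof}

\section{The ranks of the tubes}\label{sec:ranks}

The rank of the tube containing $X$ is the least $r\geq1$ with $P^r\wedge X\simeq X$. We compute it for the objects of Section~\ref{sec:symmetric} by comparing degrees and eigenvalues of $\psi$. Recall that $c=n^2+n-1$.

\begin{proposition}\label{prop:period}
Suppose that the prime-to-$p$ part of $r$ divides $d$. In Section~\ref{subsec:construction}, take $Q=P^r$ and
\[
 a\geq\ord_p(u-1)+\ord_p(c)+\ord_p(r).
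\]
Then the distinguished summand $X'$ lies in a tube of rank exactly $r$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:summand}(1) gives $P^r\wedge X'\simeq X'$. Suppose that $P^k\wedge X'\simeq X'$. We must show that $r$ divides $k$.

Choose a generator $\eta\in E_{kt}(P^k)$. By Lemma~\ref{lem:psi}(2), the operation $\psi^{p^j}$ multiplies $\eta$ by a $p$-adic integer congruent to $1$ modulo $p^j$. Thus \eqref{eq:exponents} gives
\[
 D_{j_0}D_{j_2}(\eta\otimes x)=\eta\otimes D_{j_0}D_{j_2}x\qquad(x\in E_*X').
\]
Let $z$ be the class in Proposition~\ref{prop:summand}(2). Then $\eta\otimes z$ lies in the image of $D_{j_0}D_{j_2}$ and has nonzero reduction. Transport it along $P^k\wedge X'\simeq X'$ and \eqref{eq:Y}. We obtain a class
\[
 z'\in E_{kt}Y,\qquad z'\notin\m E_*Y,\qquad\psi z'=u^{(ck-kt)/2}z'.
\]
For some $l$, the component of $z'$ in $E_{kt}(P^{rl}\wedge F)$ generates $E_*(P^{rl}\wedge F)$.

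The generators of this module have degrees congruent to $rlt$ modulo $2(q-1)$. Since $d$ is the order of $t$ modulo $2(q-1)$, it follows that
\begin{equation}\label{eq:tame}
 d\mid k-rl.
\end{equation}
In particular, $k-rl$ is even. By Lemma~\ref{lem:psi}(2), the operation $\psi$ acts on $E_{kt}(P^{rl}\wedge F)$ by $u^{(crl-kt)/2}$. A generator has order $p^a$, so comparing the two eigenvalues gives
\[
 u^{c(k-rl)/2}\equiv1\pmod{p^a}.
\]
For $u\in1+2p\Z_p$, we have $\ord_p(u^m-1)=\ord_p(u-1)+\ord_p(m)$. Our choice of $a$ therefore gives $\ord_p(k-rl)\geq\ord_p(r)$. Together with \eqref{eq:tame}, this shows that $r$ divides $k-rl$, and hence $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)} and \textup{(3)}]
By Lemma~\ref{lem:psi}(2), we have $K_0(P^d)\ne0$. By (R3), the rank of every tube therefore divides $dp^k$ for some $k$. Conversely, Proposition~\ref{prop:period} realizes every $r$ whose prime-to-$p$ part divides $d$. This proves (2).

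Fix such an $r$, and let $a$ grow in Proposition~\ref{prop:period}. By Proposition~\ref{prop:summand}(3), the exponents of the groups $E_*X'$ are unbounded. By Proposition~\ref{prop:additive}, the exponent is constant on each tube. There are thus infinitely many tubes of rank $r$. Since $\K$ has countably many isomorphism classes, this proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auslander}
M.~Auslander, \emph{Representation theory of Artin algebras II}, Comm. Algebra \textbf{1} (1974), 269--310.

\bibitem{Barthel}
T.~Barthel, \emph{Auslander--Reiten sequences, Brown--Comenetz duality, and the $K(n)$-local generating hypothesis}, Algebr. Represent. Theory \textbf{20} (2017), 569--581; arXiv:1603.09181.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

\bibitem{CCM}
J.~F. Carlson, S.~K. Chebolu, and J.~Min\'a\v{c}, \emph{Freyd's generating hypothesis with almost split sequences}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2575--2580.

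\bibitem{DH}
E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology \textbf{43} (2004), 1--47.

\bibitem{Freyd}
P.~Freyd, \emph{Stable homotopy}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{GP}
I.~M. Gelfand and V.~A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{GH}
P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, Structured Ring Spectra, London Math. Soc. Lecture Note Ser. \textbf{315}, 2004, 151--200.

\bibitem{Happel}
D.~Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, 1988.

\bibitem{HPR}
D.~Happel, U.~Preiser, and C.~M. Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to $D\mathrm{Tr}$-periodic modules}, Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 280--294.

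\bibitem{HG}
M.~J. Hopkins and B.~H. Gross, \emph{The rigid analytic period mapping, Lubin--Tate space, and stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{30} (1994), 76--86.

\bibitem{HopkinsSmith}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{HS}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem{Jorgensen}
P.~J{\o}rgensen, \emph{The Auslander--Reiten quiver of a Poincar\'e duality space}, Algebr. Represent. Theory \textbf{9} (2006), 323--336.

\bibitem{MX}
S.~Ma and Z.~Xu, \emph{Generating hypotheses along the motivic deformation}, arXiv:2609.15253 (2026).

\bibitem{Strickland}
N.~P. Strickland, \emph{Gross--Hopkins duality}, Topology \textbf{39} (2000), 1021--1033.

\bibitem{Webb}
P.~J. Webb, \emph{The Auslander--Reiten quiver of a finite group}, Math. Z. \textbf{179} (1982), 97--121.

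\end{thebibliography}
\end{document}
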